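\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\BF}{\mathcal B}
\newcommand{\CF}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GF}{\mathcal G}
\newcommand{\VF}{\mathcal V}
\newcommand{\Ctop}{\mathcal C_{\rm top}}
\newcommand{\Calg}{\mathcal C_{\rm alg}}
\newcommand{\Cfin}{\mathcal C_{\rm fin}}
\newcommand{\Bfin}{\mathcal B_{\rm fin}}
\newcommand{\Bskew}{\mathcal B_{\rm skew}}
\DeclareMathOperator{\cl}{cl}

\title{Orthogonality and minimality\\ in arbitrary graphs and finitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
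Diestel and Pott proved that a set of edges of a $3$-connected locally finite graph is orthogonal to the cut space, or to the topological or algebraic cycle space, once it is orthogonal to the minimal nonzero elements of that space. We prove this for the cut space of every $3$-connected graph, and for the topological cycle space of every finitely separable one.

More generally, for any field $\K$ and any set $E$, we characterise the closed subspaces of $\K^E$ that have this property, without any assumption of connectivity. The proof rests on a dichotomy for the way in which the cocircuits of a finitary matroid can meet an infinite set.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph of any cardinality, and read sets of edges as vectors in $\F_2^E$. Two such vectors are \emph{orthogonal} if they share a finite and even number of edges. For a subspace $\FF$, let $\FF^\perp$ consist of the vectors orthogonal to all its elements. By the \emph{minimal} elements of $\FF$ we mean its nonzero elements of minimal support. Let us call $\FF$ \emph{testable} if every vector orthogonal to its minimal elements lies in $\FF^\perp$.

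Six subspaces arise in the homology of infinite graphs~\cite{Survey}. The first three are the space $\Cfin$ of finite sums of finite cycles, the space $\Bfin$ of finite cuts, and the space $\Bskew$ of cuts with a finite side. The other three are the cut space and the topological and algebraic cycle spaces,
\[
\BF=\Cfin^\perp,\qquad \Ctop=\Bfin^\perp,\qquad \Calg=\Bskew^\perp .
\]
Their minimal elements are, respectively, the bonds, the edge sets of topological circles~\cite{BD}, and the edge sets of finite cycles and double rays.

Diestel and Pott~\cite[Theorem~3]{DP} showed that all six spaces are testable if $G$ is locally finite and $3$-connected, and that $2$-connectedness does not suffice. For $2$-connected locally finite graphs they gave sufficient conditions on the ends~\cite[Theorem~4]{DP}: vertex-degree at least~$3$ for $\Ctop$ and $\Calg$, and the existence of certain $3$-fans for~$\BF$. We shall remove local finiteness where this is possible, and give a condition that is necessary as well as sufficient.

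The first three spaces cause no difficulty. Each element of $\Cfin$ or $\Bfin$ is a finite sum of minimal ones. If $G$ is $2$-connected the same holds for $\Bskew$, because the set of edges at any one vertex is a bond.

For $\Ctop$ and $\Calg$, some finiteness assumption is needed even in $3$-connected graphs. In $K_{3,\aleph_0}$, the space $\Ctop$ consists of the edge sets that have even degree at every vertex of the infinite class. Its minimal elements have two edges each, so $E$ is orthogonal to all of them, but $E\notin\Ctop^\perp$.

For $\Calg$, take a ladder with sides $a_0a_1\dots$ and $b_0b_1\dots$ and subdivided rungs $a_nm_nb_n$. Join a new vertex to $a_0$, $b_0$ and all the $m_n$. This graph is $3$-connected. It is also \emph{finitely separable}: any two vertices are separated by a finite cut. Every double ray contains only finitely many $m_n$, since each of its two tails meets $\{a_n,b_n\}$ for all large~$n$. So the set of all edges at the vertices $m_n$ is orthogonal to every cycle and every double ray. Yet it meets the union of infinitely many disjoint $6$-cycles of the ladder infinitely.

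The cut space, on the other hand, needs no such assumption:

\begin{theo}\label{graphs}
Let $G$ be any $3$-connected graph.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The cut space $\BF$ is testable.
\item If $G$ is finitely separable, then $\Ctop$ is testable.
\end{enumerate}
\end{theo}

Both parts, and the Diestel--Pott result for $\Calg$, follow from one theorem about vector spaces. Let $\K$ be a field and $E$ a set. Vectors $d,f\in\K^E$ are \emph{orthogonal} if their supports meet finitely and $\sum_e d(e)f(e)=0$. Testability is defined as before. A subspace $\FF\sub\K^E$ is \emph{closed} if $\FF=\GF^\perp$ for a space $\GF$ of finitely supported vectors. The supports of the minimal elements of $\GF$ are then the circuits of a finitary matroid $M(\FF)$. Its cocircuits, which may be infinite, are the supports of the minimal elements of~$\FF$. Its loops are the coordinates on which $\FF$ vanishes, and deleting them does not affect testability.

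We write $\lambda$ for the connectivity function of a matroid, recalled in Section~\ref{sec:reroute}. In a $3$-connected matroid, $\lambda(A)\ge2$ whenever $A$ and its complement each have at least two elements.

\begin{theo}\label{spaces}
The following are equivalent for every closed subspace $\FF\sub\K^E$ whose matroid $M=M(\FF)$ has no loops.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\FF$ is not testable.
\item There are an integer $k$ and infinitely many disjoint circuits of $M$ of which every cocircuit meets at most~$k$.
\item There are a set $U\sub E$ with $\lambda(U)<\infty$, infinitely many disjoint sets $A_i\sub U$ with $\lambda(A_i)\le1$, and circuits $C_i\sub A_i$, such that no cocircuit of $M|U$ meets three of the~$C_i$.
\end{enumerate}
In particular, $\FF$ is testable if $M$ is $3$-connected.
\end{theo}

Theorem~\ref{spaces} applies to $\BF$ and $\Ctop$ for all graphs, and to $\Calg$ for all locally finite graphs. If we orient the edges, it applies to them over any field, with the same matroids. For the cut space it can be read as follows.

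\begin{cor}\label{cuts}
The cut space of a $2$-connected graph $G$ fails to be testable if and only if $G$ has a subgraph $H$ with these two properties: only finitely many vertices of $H$ are incident with edges outside $H$, and $H$ contains infinitely many edge-disjoint cycles of which no bond of $H$ meets three.
\end{cor}

What we actually prove involves neither parity nor representability:

\begin{theo}\label{main}
Let $X_1,X_2,\dots$ be disjoint sets in a finitary matroid $M$, each a circuit or a singleton. If no cocircuit meets infinitely many of them, then there are an infinite set $I\sub\N$, a set $U$, and disjoint sets $A_i$ with $X_i\sub A_i\sub U$ for $i\in I$, such that
\begin{enumerate}[label=\emph{(\roman*)}]
\item $U$ is a union of components of $M/Z$ for some finite set $Z$, so $\lambda(U)<\infty$;
\item $\lambda(A_i)\le1$ for all $i\in I$;
\item no cocircuit of $M|U$ meets three of the sets $X_i$ with $i\in I$.
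\end{enumerate}
Every cocircuit of $M$ then meets at most $2\lambda(U)+2$ of the $X_i$ with $i\in I$.
\end{theo}

Thus every infinite set in a finitary matroid has an infinite subset that either lies in a cocircuit or meets all cocircuits in boundedly many elements.

The closest earlier result on matroids that we know is the theorem of Las Vergnas and Bean that an infinite connected finitary matroid has an infinite cocircuit; see~\cite{BW}. Finite sets of which no circuit contains three elements, the dual of the situation in~(iii), have been studied by Seymour~\cite{Seymour} and by Geelen, Gerards and Whittle~\cite{Triples}. Our plan of proof comes from the treatment of $\BF$ in~\cite{DP}, where two rays are repeatedly rerouted through distant cycles and a finite part of them is fixed after each step. Here a cocircuit replaces the two rays, and Tutte's linking theorem replaces Menger's.

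We leave open whether there is a self-dual version for the tame binary matroids of~\cite{BC}: in a $3$-connected such matroid, is each set orthogonal to all circuits orthogonal to each set orthogonal to all cocircuits?

Matroid terminology follows~\cite{Oxley}, and $A+x$ and $A-x$ stand for $A\cup\{x\}$ and $A\sm\{x\}$. For background on infinite matroids see~\cite{BD,BW}.

\section{Rerouting cocircuits}\label{sec:reroute}

From now on all matroids are \emph{finitary}: their circuits are finite. Cocircuits are the complements of hyperplanes. We use the following standard facts freely. If a set does not span $e$, then some cocircuit avoids it and contains~$e$. A circuit and a cocircuit never meet in exactly one element. The cocircuits of $M/Z$ are the cocircuits of $M$ that avoid~$Z$. Every circuit or cocircuit of a minor is the trace of a circuit or cocircuit of~$M$. We call a set \emph{connected} in $M$ if the restriction of $M$ to it is connected.

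For disjoint sets $A,B$ in a matroid $M$ on $E$, let $\sqcap_M(A,B)$ be the supremum of $r(A')+r(B')-r(A'\cup B')$ over all finite $A'\sub A$ and $B'\sub B$. If $A$ is finite, this equals $r_M(A)-r_{M/B}(A)$. Hence for disjoint $A,B,Z$,
\begin{equation}\label{chain}
\sqcap_M(A,B\cup Z)=\sqcap_M(A,Z)+\sqcap_{M/Z}(A,B).
\end{equation}
We call $A$ \emph{skew} to $Z$ if $\sqcap(A,Z)=0$; then $(M/Z)|A=M|A$.

Put $\lambda(A)=\sqcap(A,E\sm A)$. This is the connectivity function of Bruhn and Wollan~\cite{BW}. It is the supremum of $\lambda_{M|T}(A\cap T)$ over all finite~$T$, it does not increase in minors, and it vanishes exactly on the unions of components. It is symmetric and submodular, so
\begin{equation}\label{submod}
\lambda(A)+\lambda(B)\ \ge\ \max\{\lambda(A\cap B)+\lambda(A\cup B),\ \lambda(A\sm B)+\lambda(B\sm A)\}.
\end{equation}
For disjoint $P,Q$ let $\kappa(P,Q)$ be the minimum of $\lambda(A)$ over $P\sub A\sub E\sm Q$. By the compactness of $2^E$, if $\kappa(P,Q)\ge2$ then $\kappa_{M|T}(P\cap T,Q\cap T)\ge2$ for some finite~$T$. In finite matroids, $\lambda$ and $\kappa$ are invariant under duality.

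We need Tutte's linking theorem in the following form, due to Geelen, Gerards and Whittle; see~\cite[Section~8.5]{Oxley}. It follows from Tutte's form by choosing $Z$ minimal.

\begin{lem}\label{linking}
For any disjoint sets $P,Q$ in a finite matroid $N$ there is a set $Z\sub E(N)\sm(P\cup Q)$, independent in both $N/P$ and $N/Q$, such that $\sqcap_{N/Z}(P,Q)=\kappa_N(P,Q)$.
\end{lem}

\begin{lem}\label{pairs}
Let $P,Q$ be disjoint $2$-element sets in a finite matroid $N$ with $\kappa(P,Q)=2$. If some circuit contains $Q$ and meets $P$, then some circuit contains $P$ and meets $Q$. The same holds for cocircuits.
\end{lem}

\begin{proof}
By duality it suffices to treat circuits. We use induction on the size of $E=E(N)$. Let $P=\{e,f\}$ and $Q=\{x,y\}$, and let $C\supseteq Q+e$ be a circuit. We may assume that $f\notin C$.

Suppose first that $E=C+f$. Then $N^*$ has rank at most~$2$, and $P$ and $Q$ are bases of $N^*$, because $\lambda(P)=\lambda(Q)=2$. Moreover $\{f\}$ is a hyperplane of~$N^*$. One of $x,y$, say $y$, is not parallel to $e$ in~$N^*$. The hyperplane of $N^*$ spanned by $y$ then avoids $e$, $f$ and~$x$, and its complement is the desired circuit.

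Now let $z\in E\sm(C+f)$. If deleting $z$ preserves $\kappa(P,Q)$, we apply induction. Otherwise $E-z$ has a partition $(A,B)$ with $P\sub A$, $Q\sub B$ and $\sqcap(A,B)\le1$. The set $C\cap B$ is independent in $N$. In $N/A$ it is a union of circuits, and its nullity there is $\sqcap(C\cap B,A)\le1$. So it is a circuit of $N/A$, and $\sqcap(A,B)=1$.

We have $\kappa(P,B)=2$ and $\sqcap(A+z,B)=2$. Choose $Z$ for $P$ and $B$ as in Lemma~\ref{linking}. By~\eqref{chain}, $\sqcap(P\cup Z,B)=2$. Hence $z\in Z$, and $Z_1=Z-z$ satisfies $\sqcap(P\cup Z_1,B)=1$. Two more applications of~\eqref{chain} give
\begin{equation}\label{same}
(N/(P\cup Z))|B=N/(A+z)\qquad\text{and}\qquad (N/(P\cup Z_1))|B=(N/A)|B .
\end{equation}

Let $N'=(N/Z)|(P\cup B)$. Then $N'|B=N|B$ and $N'/P=N/(A+z)$. For $S\sub B$, the value $\lambda(S)$ is the difference between the ranks of the restriction to $S$ and the contraction onto~$S$. So it is the same in $N'$ as in $N$, and $\kappa_{N'}(P,Q)=2$.

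In $N_1=N/Z_1$ the set $C\cap B$ is independent, and by~\eqref{same} it is a circuit of $N_1/P$. So $N_1$ has a circuit $C'=(C\cap B)\cup P'$ with $\emptyset\ne P'\sub P$. If $P'=P$, then $C'$ extends to the desired circuit of~$N$. If not, then $C'\sub\cl_{N_1}(B)$, whereas $z\notin\cl_{N_1}(B)$. So $C'$ is a circuit of $N'$, and we apply induction to~$N'$.
\end{proof}

Let $R$ be a cocircuit and $P$ a set disjoint from~$R$. We say that $P$ is \emph{well linked} to $R$ if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $P$ is a circuit and $\kappa(P,R)\ge2$;
\item $P$ consists of three elements of some cocircuit, and $\kappa(Q,R)\ge2$ for each $2$-element set $Q\sub P$.
\end{enumerate}

\begin{lem}\label{finite}
Let $e,f$ be distinct elements of a cocircuit $R$ in a finite matroid $N$. If $P$ is well linked to $R$, then some cocircuit contains $e$ and $f$ and meets~$P$.
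\end{lem}

\begin{proof}
Suppose not. As $P$ and $R$ lie in one component, we may assume that $N$ is connected. We show first that
\begin{equation}\label{avoid}
\text{\em if $A$ meets $P$, avoids $e$ and $f$, and has $\lambda(A)\le1$, then $A\cap R=\emptyset$.}
\end{equation}
If $A$ meets $R$, then $N$ is the $2$-sum of connected matroids $N_1$ on $A+p$ and $N_2$ on $(E(N)\sm A)+p$, and $(R\sm A)+p$ is a cocircuit of~$N_2$. Choose a cocircuit $R_1$ of $N_1$ that contains $p$ and an element of $P\cap A$. Then $(R_1-p)\cup(R\sm A)$ is a cocircuit of $N$ of the kind we assumed not to exist. This proves~\eqref{avoid}.

In case (a), it follows that $\kappa(P,\{e,f\})=2$. By Lemma~\ref{linking}, $N$ has a minor on $P\cup\{e,f\}$ in which $P$ is a spanning circuit and $e,f$ are not loops. This minor is connected, so it has a cocircuit containing $e$ and~$f$. That cocircuit meets the spanning set $P$ and extends to a cocircuit of $N$, a contradiction.

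In case (b), \eqref{avoid} gives $\kappa(Q,\{e,f\})=2$ for every $2$-element set $Q\sub P$. Write $P=\{x,y,z\}$, and suppose that $\kappa(\{e,z\},\{x,y\})=2$. By Lemma~\ref{pairs}, some cocircuit contains $e$, $z$ and one of $x,y$, say~$x$. Applying Lemma~\ref{pairs} again, to $\{e,f\}$ and $\{x,z\}$, we obtain a contradiction.

Hence there is a set $A_z\supseteq P-z$ that avoids $e$ and $z$ and has $\lambda(A_z)\le1$. It must contain~$f$. Define $A_x$ and $A_y$ in the same way, and put $A=A_x\cap A_y$. Then $z,f\in A$ and $x,y,e\notin A$. As $N$ is connected, $\lambda(A_x\cup A_y)\ge1$ and $\lambda(A\sm A_z)\ge1$. So~\eqref{submod} gives first $\lambda(A)\le1$ and then $\lambda(A_z\sm A)\le1$. But $A_z\sm A$ contains $x,y$ and avoids $e,f$, a contradiction.
\end{proof}

In an infinite matroid, we can replace the element $f$ by an ultrafilter:

\begin{lem}\label{reroute}
Let $\VF$ be a non-principal ultrafilter on the ground set of a matroid $M$, let $R\in\VF$ be a cocircuit, and let $e\in R$. If $P$ is well linked to $R$, then some cocircuit $R'\in\VF$ contains $e$ and meets~$P$.
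\end{lem}

\begin{proof}
Choose a finite set $T\supseteq P+e$ such that the required inequalities for $\kappa$ hold in $M|T$, with $R\cap T$ in place of~$R$. In case~(b), include in $T$ a finite set whose contraction makes the elements of $P$ parallel, so that $P$ lies in a cocircuit of $M|T$.

Let $B$ be a base of the hyperplane complementary to $R$, and choose a finite set $B_0\sub B$ with $T\sub\cl(B_0+e)$. The matroid $M'=M/(B\sm B_0)$ has the finite base $B_0+e$. It has $R$ as a cocircuit, and $M'|T=M|T$.

Among the flats of $M'$ that lie in $\VF$, let $L$ have least rank. Pick $f\in L\cap R$ with $f\ne e$. In the finite matroid $N=M'|((T\cup B_0)+f)$, the trace of $R$ is a cocircuit to which $P$ is well linked. By Lemma~\ref{finite}, some cocircuit of $N$ contains $e,f$ and meets~$P$. Extend it to a cocircuit $R'$ of $M'$; this is also a cocircuit of~$M$. The flat $L\sm R'$ of $M'$ avoids $f$, so it has smaller rank than $L$ and is not in~$\VF$. Hence $R'\in\VF$.
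\end{proof}

The last lemma of this section provides the bound in Theorem~\ref{main}.

\begin{lem}\label{trace}
If $\lambda(U)=k<\infty$, then every cocircuit of $M$ meets $U$ in a union of at most $k+1$ cocircuits of $M|U$.
\end{lem}

\begin{proof}
Let $H$ be a hyperplane of $M$. The matroid $N=(M|U)/(H\cap U)$ on $U\sm H$ has no loops. A finite independent set $J$ of $N$ has rank at most $1$ in $M/H$, so
\[
|J|-1\le\sqcap_{M/(H\cap U)}(J,H\sm U)\le k .
\]
Thus $U\sm H$ is the union of the at most $k+1$ fundamental cocircuits of a base of~$N$. These are cocircuits of $M|U$.
\end{proof}

\section{Following a sequence to infinity}\label{sec:infinity}

Throughout this section, $M$ is a connected matroid on $E$, and $X_1,X_2,\dots$ are as in Theorem~\ref{main}. Thus $X=\bigcup X_i$ meets every cocircuit finitely. Fix a non-principal ultrafilter on $\N$, and say that a statement holds for \emph{almost all} $i$ if it holds on a set in this ultrafilter.

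A set $Z$ \emph{ties} $x$ to $e$ if $e\in\cl(Z+x)\sm\cl(Z)$. Every cocircuit that contains $e$ and avoids $Z$ then contains~$x$. If $O$ is a circuit of $M/Z$ through distinct elements $e$ and $x$, then $Z\cup(O\sm\{e,x\})$ ties $x$ to~$e$. Since $M$ is finitary, the union of a chain of sets not spanning $e$ does not span $e$, and so is avoided by a cocircuit through~$e$. Therefore:
\begin{equation}\tag{$\star$}\label{tie}
\begin{minipage}[c]{0.85\textwidth}\em
If none of the sets $Z_1\sub Z_2\sub\dots$ spans $e$, then altogether they tie only finitely many elements of $X$ to~$e$.
\end{minipage}
\end{equation}

Our first lemma provides a substitute for the components in which an end of a graph lives.

\begin{lem}\label{component}
For every finite set $Z$, some component $K(Z)$ of $M/Z$ contains $X_i$ for almost all~$i$.
\end{lem}

\begin{proof}
Extend a base $J$ of $M|Z$ to a base $B$ of~$M$. All but finitely many $X_i$ avoid $Z$ and the fundamental cocircuits of the elements of~$J$. These $X_i$ lie in $\cl(B\sm J)$, so they are skew to $Z$. Each of them is therefore contained in one component of~$M/Z$.

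We now use induction on $|Z|$, starting with $K(\emptyset)=E$. Suppose that $K(Z)$ exists but $K(Z+z)$ does not. Then $z\in K(Z)$, since otherwise $K(Z)$ is a component of $M/(Z+z)$. Moreover, infinitely many $X_i\sub K(Z)$ lie in distinct components of $M/(Z+z)$. For each of these choose $x_i\in X_i$ and a circuit $O_i$ of $M/Z$ through $z$ and~$x_i$. The sets $O_i-z$ are circuits in distinct components of $M/(Z+z)$, so $Y=\bigcup(O_i\sm\{z,x_i\})$ is independent in $M/(Z+z)$. Hence $Z\cup Y$ does not span $z$, and it ties every $x_i$ to~$z$. This contradicts~\eqref{tie}.
\end{proof}

Being infinite, $K(Z)$ contains no loop of $M/Z$. As circuits of a contraction extend to circuits of the original matroid, $K(Z')\sub K(Z)$ whenever $Z\sub\cl(Z')$. We also note that
\begin{equation}\label{attach}
\text{\em if $z\in K(Z)$, then $K(Z+z)+z$ is connected in $M/Z$.}
\end{equation}
Indeed, each $x\in K(Z+z)$ lies with $z$ on a circuit $O$ of $M/Z$. Then $O-z$ is a circuit of $M/(Z+z)$ containing $x$, so it lies in $K(Z+z)$.

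\begin{lem}\label{skew}
For every finite set $Z$ there is a finite set $Z'\supseteq Z$ such that $K(Z')$ is skew to~$Z$.
\end{lem}

\begin{proof}
We claim that for every finite set $Y$ and every $z\notin\cl(Y)$ there is a finite set $Y'\supseteq Y$ with $z\notin\cl(Y\cup K(Y'))$. Suppose not, and consider any finite $Y'\supseteq Y$ that does not span~$z$. In $M/Y'$, the element $z$ is not a loop and is spanned by the component $K(Y')$. So $z\in K(Y')$. Hence any element of $X\cap K(Y')$ can be tied to $z$ by a finite superset of~$Y'$. Repeating this with a new element of $X$ each time contradicts~\eqref{tie}.

Let $\{z_1,\dots,z_k\}$ be a base of $M|Z$. Apply the claim to $Y=\{z_1,\dots,z_{j-1}\}$ and $z=z_j$ for each~$j$, and let $Z'$ be the union of $Z$ and the resulting sets~$Y'$. Then $\{z_1,\dots,z_k\}$ is independent in $M/K(Z')$, as required.
\end{proof}

\begin{lem}\label{end}
Some cocircuit of $M$ meets $K(T)$ for every finite set~$T$.
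\end{lem}

\begin{proof}
Assume first that $E$ is countable, and fix $e\in E$. We claim that
\begin{equation}\label{step}
\begin{minipage}[c]{0.85\textwidth}\em
if $Z$ is finite, $e\in K(Z)$ and $t\in E$, then there is a finite set $Z'\supseteq Z$ with $e\in K(Z')$ and $t\in\cl(Z'+e)$.
\end{minipage}
\end{equation}
We may assume that $t\notin\cl(Z+e)$, and that $e$ is not in $K=K(Z+t)$; otherwise $Z$ or $Z+t$ will do. Then $K\ne K(Z)$, so $t\in K(Z)$. Let $O$ be a circuit of $M/Z$ through $e$ and~$t$, and put $Y=O\sm\{e,t\}$ and $Z'=Z\cup Y$.

The circuit $O-t$ of $M/(Z+t)$ contains $e$, so it lies in a component other than~$K$. Hence $Y$ is independent in $M/((Z\cup K)+t)$, and thus skew to $K+t$ in $M/Z$. By~\eqref{attach}, $K+t$ is therefore connected in $M/Z'$, so $t\in K(Z')$. As $e$ and $t$ are parallel in $M/Z'$, this proves~\eqref{step}.

Applying~\eqref{step} to the elements of $E$ in turn, we obtain finite sets $Z_1\sub Z_2\sub\dots$ such that $e\in K(Z_n)$ for all $n$ and the sets $\cl(Z_n+e)$ exhaust~$E$. No $Z_n$ spans $e$, so some cocircuit $R$ contains $e$ and avoids them all. Given a finite set~$T$, choose $n$ with $T\sub\cl(Z_n+e)$. By~\eqref{attach}, $M/Z_n$ has a circuit through $e$ inside $K(Z_n+e)+e$. The cocircuit $R$ of $M/Z_n$ contains a second element of this circuit. So $R$ meets $K(Z_n+e)\sub K(T)$.

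If $E$ is uncountable, choose a countable connected set $E_0\supseteq X$; this is possible as circuits are finite. The assumptions of this section hold for $M|E_0$, whose components as in Lemma~\ref{component} we denote by $K_0(\cdot)$. Let $R$ be a cocircuit of $M$ extending the cocircuit of $M|E_0$ found above. Given a finite set $T\sub E$, choose a finite $T_0$ with $T\cap E_0\sub T_0\sub E_0$ and $\sqcap(T\sm E_0,T_0)=\sqcap(T\sm E_0,E_0)$. By~\eqref{chain}, $T\sm E_0$ is skew to $E_0\sm T_0$ in $M/T_0$. So $K_0(T_0)$ is connected in $M/(T\cup T_0)$. It therefore lies in $K(T\cup T_0)\sub K(T)$, and $R$ meets it.
\end{proof}

\section{The proof of Theorems \ref{graphs}, \ref{spaces} and \ref{main}}

We prove Theorem~\ref{main} first, and then deduce the other results.

\begin{proof}[Proof of Theorem~\ref{main}]
The final assertion follows from (iii) and Lemma~\ref{trace}. If infinitely many $X_i$ lie in distinct components of $M$, we take these components as the $A_i$, with $U=E(M)$ and $Z=\emptyset$. Otherwise one component contains infinitely many~$X_i$. We may thus assume that $M$ is connected, and use the notation of Section~\ref{sec:infinity}.

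Let $R_0$ be a cocircuit as in Lemma~\ref{end}, and fix $e\in R_0$. The sets $K(T)$ are directed downwards and all meet~$R_0$. So some ultrafilter $\VF$ on $E$ contains $R_0$ and every $K(T)$. It is non-principal, because $K(T)$ avoids~$T$.

Call a finite set \emph{admissible} if it is avoided by some cocircuit in $\VF$ that contains~$e$. The empty set is admissible, and no admissible set spans~$e$. By~\eqref{tie}, there is an admissible set $Z$ such that no admissible superset of $Z$ ties any further element of $X$ to~$e$. Let $R\in\VF$ be a cocircuit that contains $e$ and avoids~$Z$. It meets $K(Z)$, so it is a cocircuit of the connected matroid
\[
N=(M/Z)|K(Z).
\]

By Lemma~\ref{skew}, there is a finite set $Z'\supseteq Z$ such that $U=K(Z')$ is skew to~$Z$. Then $N|U=M|U$, and (i) holds with $Z'$ as the finite set. Let $J$ be the set of all $i$ such that $X_i\sub U$ and $Z$ ties no element of $X_i$ to~$e$. By~\eqref{tie}, almost all $i$ lie in~$J$. We claim that
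\begin{equation}\label{stuck}
\text{\em no cocircuit $R'\in\VF$ of $N$ with $e\in R'$ meets any $X_i$ with $i\in J$.}
\end{equation}
Indeed, such an $R'$ is a cocircuit of $M$ avoiding~$Z$. Any $x\in R'$ is tied to $e$ by the hyperplane $E\sm R'$, and hence by a finite subset of it that contains~$Z$. This subset is admissible. So if $x\in X$, then $Z$ already ties $x$ to~$e$. This proves~\eqref{stuck}.

Call a set $A\sub K(Z)\sm R$ a \emph{piece} if $\lambda_N(A)\le1$. Singletons in $K(Z)\sm R$ are pieces, and so are unions of chains of pieces. As $N$ is connected, \eqref{submod} shows that the union of two intersecting pieces is a piece. Hence the maximal pieces partition $K(Z)\sm R$.

For $i\in J$, the set $X_i$ avoids $R$ by~\eqref{stuck}. If it is a circuit, then $\kappa_N(X_i,R)\le1$ by~\eqref{stuck} and Lemma~\ref{reroute}, applied in $N$ with $\VF$ restricted to $K(Z)$. So every $X_i$ with $i\in J$ lies in a maximal piece~$A_i'$.

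Next, no piece $A$ contains $X_i$ for almost all~$i$. To see this, put $B=K(Z)\sm A$ and choose a finite set $Y\sub A$ with $\sqcap_N(Y,B)=\sqcap_N(A,B)$. By~\eqref{chain}, $A\sm Y$ is skew to $B$ in $N/Y$, so it is a union of components of $M/(Z\cup Y)$. If $A$ contained almost all $X_i$, it would thus contain $K(Z\cup Y)$. But this set meets $R$, since both are in~$\VF$.

We can therefore choose an infinite set $I\sub J$ such that the pieces $A_i'$ with $i\in I$ are distinct and avoid the finite set~$Z'$. Put $A_i=A_i'\cap U$.

For (ii), let $i\in I$ and $S=(U\sm A_i)\cup Z'$. Since $U$ is a component of $M/Z'$, the set $A_i$ is skew to $E\sm(U\cup Z')$ in $M/S$. It is also skew to $Z$ in~$M$, and $S$ avoids~$A_i'$. Using~\eqref{chain} twice, we obtain
\[
\lambda_M(A_i)=\sqcap_M(A_i,S)=\sqcap_{M/Z}(A_i,S\sm Z)\le\lambda_{M/Z}(A_i')=\lambda_N(A_i')\le1 .
\]

For (iii), suppose that a cocircuit of $M|U=N|U$ meets three sets $X_i$ with $i\in I$. Let $P$ consist of one element from each of these three intersections. Then $P$ lies in a cocircuit of $N$, and no piece contains two of its elements. So $P$ is well linked to $R$ in~$N$, and Lemma~\ref{reroute} contradicts~\eqref{stuck}.
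\end{proof}

\begin{proof}[Proof of Theorem~\ref{spaces}]
Let $\FF=\GF^\perp$ as in the definition of a closed space. Let $W$ be the quotient by $\GF$ of the space of all finitely supported vectors, and let $v_e\in W$ be the image of the unit vector at~$e$. Then $M$ is the matroid of the family $(v_e)$, and $\FF$ consists of the maps $e\mapsto\varphi(v_e)$ for the linear forms $\varphi$ on~$W$. The zero set of any such map is a flat of $M$, and every hyperplane of $M$ arises in this way. This verifies that the cocircuits of $M$ are the supports of the minimal elements of~$\FF$.

Assume (i). Let $d\notin\FF^\perp$ be orthogonal to all minimal elements of $\FF$, and let $D$ be its support. Suppose that $D$ is finite, and choose a basis of $W$ among the~$v_e$. Its coordinate forms define minimal elements of $\FF$, so they all vanish on $\sum d(e)v_e$. Thus $d\in\GF\sub\FF^\perp$, a contradiction. So $D$ is infinite.

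Every cocircuit meets $D$ finitely, and none meets it in exactly one element. Hence every $x\in D$ is spanned by $D-x$. It follows that $D\sm T$ is dependent for every finite~$T$. For otherwise some base of $M|D$ would have only finitely many fundamental circuits, and an element $x$ of the base outside them would not be spanned by $D-x$. So $D$ contains infinitely many disjoint circuits, and Theorem~\ref{main} yields~(iii).

By Lemma~\ref{trace}, (iii) implies~(ii).

Assume (ii), with circuits $C_1,C_2,\dots$. Choose $g_i\in\GF$ with support $C_i$, and put $d=\sum g_i$. The support of a minimal element of $\FF$ meets only finitely many $C_i$, so this element is orthogonal to~$d$. The set $\bigcup C_i$ has infinite rank, since a set of finite rank without loops is covered by finitely many cocircuits. So some linear form on $W$ is nonzero on $v_e$ for infinitely many $e\in\bigcup C_i$. Hence $d\notin\FF^\perp$, which is~(i).

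Finally, in (iii) both $A_1$ and its complement contain a circuit, and hence have at least two elements. So $M$ is not $3$-connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cuts}]
The matroid $M=M(\BF)$ is the finite-cycle matroid of~$G$, and the cocircuits of $M|E(H)$ are the bonds of~$H$. If $H$ is as stated, then $\lambda(E(H))$ is at most the number of its vertices incident with edges outside~$H$. By Lemma~\ref{trace}, condition (ii) of Theorem~\ref{spaces} holds.

Conversely, apply Theorem~\ref{main} to the circuits given by Theorem~\ref{spaces}(ii), and let $H$ be formed by the edges in~$U$. This set is a union of blocks of $G/Z$. Suppose a vertex is incident with edges both in and outside $U$, but with no edge in~$Z$. Then it is a cutvertex of $G/Z$, and hence of $G$, which is impossible. As $Z$ is finite, $H$ is as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
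By Theorem~\ref{spaces}, it suffices to check that the relevant matroids are $3$-connected. For finitely separable graphs this is a result of Bruhn~\cite{Bruhn}. We give a short argument that covers all our cases. The matroids have no loops, so we only need that $\lambda(A)\ge2$ for every partition $(A,B)$ of $E$ with $|A|,|B|\ge2$.

For (i), let $M$ be the finite-cycle matroid of~$G$. Suppose first that there are paths $P\sub A$ and $Q\sub B$ with two edges each. By Menger's theorem, their vertex sets are joined by three disjoint, possibly trivial, paths. Contracting these turns $P$ and $Q$ into spanning trees on the same three vertices, so $\lambda(A)\ge2$.

Otherwise one side, say $A$, is a matching. Then $A$ is independent, and $\lambda(A)$ is the nullity of $M/B$. The multigraph $G/B$ has at least two edges and no cut of size $1$ or~$2$. So it contains a cycle, and still does after an edge of this cycle is deleted. Hence $\lambda(A)\ge2$.

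For (ii), let $M'=M(\Ctop)$, whose circuits are the finite bonds. Choose $2$-element sets $P\sub A$ and $Q\sub B$. By what we have just shown, $\kappa(P,Q)=2$ in the cycle matroid of some finite subgraph $H$ of~$G$. Let $T\supseteq E(H)$ be a finite set of edges that contains, for any two vertices of $H$, a cut separating them. Let $G_T$ be the finite multigraph obtained from $G$ by contracting all edges outside~$T$. It contains $H$ as a subgraph, and its cuts are the cuts of $G$ contained in~$T$. So $M'|T$ is dual to the cycle matroid of $G_T$, and
\[
\lambda_{M'}(A)\ge\kappa_{M'|T}(P,Q)=2 .\qedhere
\]
\end{proof}

The last argument also recovers the result of~\cite{DP} for $\Calg$ when $G$ is locally finite. Take as $T$ the set of all edges incident with vertices of~$H$, and identify in $G_T$ the vertices that arise from infinite components of $G-T$. The cuts of the resulting multigraph are the elements of $\Bskew$ contained in $T$, and it still has $H$ as a subgraph.

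\end{document}
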